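\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Oan}{\mathcal O}
\newcommand{\Der}{\operatorname{Der}_{\C}}
\newcommand{\ord}{\operatorname{ord}}

\title{Negative Weight Derivations of the Hessian Algebras and Higher Moduli Algebras of Weighted Homogeneous Singularities}
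\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-th Hessian algebra of an isolated hypersurface singularity is the quotient of its moduli algebra by the $k\times k$ minors of the Hessian matrix. Ma, Yau and Zuo conjectured that it has no derivation of negative degree when the singularity is weighted homogeneous and its multiplicity is not too small. We settle this conjecture: the vanishing holds for all singularities of multiplicity $m\geq3$ if and only if $(k-1)(m-3)\geq2$. We also prove the vanishing for all higher Milnor and Tjurina algebras in multiplicity at least three.
\end{abstract}

\section{Introduction}

Let $f\in\Oan=\C\{x_1,\ldots,x_n\}$ vanish at the origin and have an isolated critical point there. Write $f_i$ and $f_{ij}$ for its first and second partial derivatives, $J=(f_1,\ldots,f_n)$ for its Jacobian ideal, and $\m=(x_1,\ldots,x_n)$. For $k\geq1$, let $\Delta_k$ be the ideal of $k\times k$ minors of the matrix $(f_{ij})$, with $\Delta_k=0$ if $k>n$. The $k$-th Hessian algebra, introduced by Dimca and Sticlaru \cite{DS15}, and the $k$-th Milnor and Tjurina algebras (see \cite{HYZ24}) are
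\[
H_k(f)=\frac{\Oan}{(f)+J+\Delta_k},\qquad
M_k(f)=\frac{\Oan}{\m^kJ},\qquad
T_k(f)=\frac{\Oan}{(f)+\m^kJ}.
\]
The last two are also defined for $k=0$, and $T_0(f)$ is the moduli algebra.

From now on, $f$ is a weighted homogeneous polynomial of degree $d$ for positive integer weights $w_1,\ldots,w_n$, and $W$ is the largest weight. The three algebras are then graded quotients of $S=\C[x_1,\ldots,x_n]$, and we regard $J$, $\m$ and $\Delta_k$ as ideals of $S$. For a graded algebra $A$, let $\Der(A)_{<0}$ be the span of its homogeneous derivations of negative degree. The multiplicity of $f$ is the largest integer $m$ with $f\in\m^m$. If $m\geq3$, then $d>2W$ by Lemma~\ref{lem:weights}.

Yau's conjecture states that $\Der(T_0(f))_{<0}=0$. It was proved recently by Ma \cite{Ma26a} and by Chen, Liu, Yau and Zuo \cite{CLYZ26}. Ma \cite{Ma26b} then proved Halperin's conjecture, which is the same assertion for every positively graded Artinian complete intersection. Less is known for the algebras above, which are seldom complete intersections. Chen, Yau and Zuo \cite{CYZ19} proved the vanishing for graded Artinian algebras whose relations have large degree compared with the weights. Badilla-C\'espedes, Castorena, Duarte and N\'u\~nez-Betancourt \cite{BCDN25} proved it for the higher Nash blowup algebras.

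Ma, Yau and Zuo \cite{MYZ23} conjectured that $\Der(H_k(f))_{<0}=0$ under a lower bound on the multiplicity, namely five for $k=1$ and four for $k\geq2$. Results in at most three variables are in \cite{MYZ23,FYZ23}. Liu, Yau and Zuo \cite[Theorem~6.4]{LYZ26} proved the case $k=n$. We decide the question for every $k$ and every multiplicity at least three.

\begin{maintheorem}
Let $k\geq1$ and $m\geq3$ be integers.
\begin{enumerate}
\item If $(k-1)(m-3)\geq2$, then $\Der(H_k(f))_{<0}=0$ for every weighted homogeneous polynomial $f$ of multiplicity $m$ with an isolated critical point.
\item If $(k-1)(m-3)<2$, then there is a weighted homogeneous polynomial $f$ of multiplicity $m$ with an isolated critical point such that $H_k(f)$ has a nonzero derivation of degree $-1$.
\end{enumerate}
\end{maintheorem}

Thus the conjecture is true for $k\geq3$. For $k=2$ it is false in multiplicity four and true in all higher multiplicities. For $k=1$ it is false, and no lower bound on the multiplicity repairs it. The higher Milnor and Tjurina algebras have no such exceptions. In fact, $\m^k$ may be replaced by any nonzero homogeneous ideal.

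\begin{theorem}\label{thm:products}
Let $f\in\m^3$ be weighted homogeneous with an isolated critical point, and let $\fa\subseteq S$ be a nonzero homogeneous ideal. Then
\[
\Der(S/\fa J)_{<0}=0,\qquad \Der\bigl(S/((f)+\fa J)\bigr)_{<0}=0.
\]
In particular, $M_k(f)$ and $T_k(f)$ have no nonzero derivation of negative degree for any $k\geq0$. For the second equality, $f\in\m^3$ may be weakened to $d\geq2W$.
\end{theorem}

The case $\fa=S$ is Yau's conjecture. Unlike that case, Theorem~\ref{thm:products} does not extend from $J$ to arbitrary complete intersections; see Remark~\ref{rem:ci}.

The vanishing statements use a method common to \cite{Ma26a} and \cite{CLYZ26}: one rescales a polynomial orbit of a negative-degree derivation and obtains a critical point of $f$ other than the origin. Theorem~\ref{thm:truncated} applies a lemma of \cite{CLYZ26} to every ideal that contains $f$ and agrees with $\fa J$ below degree $d$. Part~(i) of the Main Theorem needs only the case $\fa=S$ and a count of degrees. The ideal $\fa J$ need not contain $f$, and it requires a further result. Theorem~\ref{thm:gradient} shows that a nonconstant weighted homogeneous polynomial $g$ satisfies
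\[
|\nabla g|\leq C|\nabla f|\ \text{ near }0\quad\Longrightarrow\quad \deg g\geq d.
\]
This extends the degree inequality \cite[Proposition~3.2]{CLYZ26} from inclusion of Jacobian ideals to integral dependence. Its proof uses the radical theorem of \cite{Ma26a}.

The derivations in part~(ii) have the form $y^b\partial_x$. For $k=1$, the part of $f$ involving $x$ solves a hierarchy of heat equations, and these equations turn third derivatives into second derivatives. For $k\geq2$, we use several disjoint blocks of variables, so that prescribed products of Hessian entries occur as minors.

Section~\ref{sec:orbits} treats ideals containing $f$, and Section~\ref{sec:integral} treats integral dependence. Section~\ref{sec:examples} constructs the examples. Section~\ref{sec:main} completes the proofs. Appendices~\ref{app:weights} and~\ref{app:flows} contain the elementary facts on weights and derivations that we use.

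\section{Polynomial orbits and ideals containing \texorpdfstring{$f$}{f}}\label{sec:orbits}

In this section, $f$ has an isolated critical point and $d\geq2W$. The degree of an element of $S$ is its weighted degree. For a homogeneous ideal $I$, we write $I_e$ for its part of degree $e$. We put $\partial_i=\partial/\partial x_i$ and $\lambda\cdot x=(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n)$. The critical set of $f$ is stable under this scaling, so the origin is its only point in $\C^n$.

A homogeneous derivation $D=\sum_jh_j\partial_j$ of negative degree has a polynomial flow $\Phi_t$, described in Appendix~\ref{app:flows}. For every $g\in S$ we have
\begin{equation}\label{eq:commute}
\partial_i(Dg)=D(\partial_ig)+\sum_j(\partial_ih_j)\,\partial_jg .
\end{equation}

The first lemma isolates the scaling argument of \cite[Lemma~4.1]{Ma26a} and \cite[Lemma~3.4]{CLYZ26}.

\begin{lemma}\label{lem:growth}
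Let $\gamma:\C\to\C^n$ be a nonconstant polynomial map. Let $\beta$ be the maximum of $(\deg_t\gamma_j)/w_j$ over its nonconstant components. Then $\beta\geq1/W$, and
\[
\deg_t f_i(\gamma(t))\geq\beta(d-w_i)\qquad\text{for some }i.
\]
\end{lemma}

\begin{proof}
The bound on $\beta$ is clear. As $t\to+\infty$ through real values, $t^{-\beta}\cdot\gamma(t)$ converges to a point $Q$. A component attaining the maximum gives a nonzero coordinate of $Q$. Hence $f_i(Q)\ne0$ for some $i$. By homogeneity, $f_i(Q)$ is the limit of $t^{-\beta(d-w_i)}f_i(\gamma(t))$.
\end{proof}

The next lemma is due to Chen, Liu, Yau and Zuo \cite[Lemma~3.4]{CLYZ26}. We include a short version of their proof.

\begin{lemma}\label{lem:flow}
Let $V$ be a homogeneous derivation of $S$ of degree $-s<0$, and let $\rho\geq0$. Suppose that $V$ kills every variable of weight at most $\rho$, and that $Vf$ is a polynomial in these variables. Then $V=0$.
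\end{lemma}

\begin{proof}
Suppose that $V\ne0$. Then $\rho<W$. Let $N_j$ be the largest $\ell$ with $V^\ell x_j\ne0$. Choose a point $P$ at which none of the polynomials $V^{N_j}x_j$ vanishes. The orbit $\gamma(t)=\Phi_t(P)$ of $V$ is nonconstant, and the number in Lemma~\ref{lem:growth} is $\beta=\max_jN_j/w_j$.

Put $b=Vf$. The hypotheses give $Vb=0$, so $f=tb+f\circ\Phi_{-t}$. They also show that $\partial_ib$ is constant along $\gamma$. Differentiate this identity with respect to $x_i$ and evaluate at $\gamma(t)$:
\[
f_i(\gamma(t))=t\,(\partial_ib)(P)+\sum_jf_j(P)\sum_{\ell=0}^{N_j}\frac{(-t)^\ell}{\ell!}\,(\partial_iV^\ell x_j)(\gamma(t)).
\]
A homogeneous polynomial of degree $q$ has degree at most $\beta q$ along $\gamma$. Since $0\leq\ell\leq\beta w_j$, we have $\ell-\beta\ell s<\beta w_j$. The term indexed by $(j,\ell)$ therefore has degree in $t$ at most
\[
\ell+\beta(w_j-\ell s-w_i)<\beta(2w_j-w_i)\leq\beta(d-w_i).
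\]
The term $t(\partial_ib)(P)$ is zero unless $w_i\leq\rho<W$. In that case $\beta(d-w_i)>(d-W)/W\geq1$. Thus $\deg_tf_i(\gamma(t))<\beta(d-w_i)$ for all $i$, contrary to Lemma~\ref{lem:growth}.
\end{proof}

\begin{theorem}\label{thm:truncated}
Let $\fa$ and $I$ be homogeneous ideals of $S$ such that
\[
f\in I,\qquad I_e=(\fa J)_e\quad\text{for all }e<d.
\]
Then every homogeneous derivation $D$ of $S$ of negative degree with $D(I)\subseteq I$ is zero.
\end{theorem}

\begin{proof}
Suppose that $D=\sum_jh_j\partial_j$ is nonzero of degree $-s<0$. Put $g=Df=\sum_jh_jf_j$. This element lies in $I_{d-s}=(\fa J)_{d-s}$, so it is also a homogeneous combination of the $f_j$ with coefficients in $\fa$. Lemma~\ref{lem:syzygy} shows that the two sets of coefficients agree and that $g\ne0$. In particular, $h_j\in\fa$ for all $j$.

Since $g\in\m$, some variable occurs in $g$. Among these variables choose $x_i$ of largest weight, and put $\rho=w_i$. By Lemma~\ref{lem:flow}, we have $h_j\ne0$ for some $j$ with $w_j\leq\rho$. Let $a$ be a nonzero homogeneous element of $\fa$ of least degree $e$. It follows that
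\begin{equation}\label{eq:e}
e\leq\rho-s.
\end{equation}

We first show that $Da=0$. Choose $l$ with $w_l=W$. The nonzero element $af_l$ has degree $e+d-W<d$, so it belongs to $I$. No nonzero element of $\fa J$, and hence none of $I$, has smaller degree. Therefore $D(af_l)=0$. In the domain $S[t]$ this gives
\[
\exp(tD)(a)\,\exp(tD)(f_l)=af_l.
\]
Both factors must be independent of $t$, so $Da=0$.

By \eqref{eq:e}, the element $af_i$ also has degree less than $d$ and belongs to $I$. Consequently
\[
a\,D(f_i)=D(af_i)=\sum_jb_jf_j,\qquad b_j\in\fa_{e+w_j-\rho-s}.
\]
The minimality of $e$ forces $b_j=0$ when $w_j\leq\rho$. For the same indices, $\partial_ih_j$ has negative degree and is zero. Hence the derivation
\[
V=\sum_j(b_j+a\,\partial_ih_j)\,\partial_j
\]
kills all variables of weight at most $\rho$. Its degree is $e-\rho-s<0$, and \eqref{eq:commute} gives $Vf=a\,\partial_ig\ne0$. This polynomial involves only variables of weight at most $\rho$, by \eqref{eq:e} and the choice of $\rho$. This contradicts Lemma~\ref{lem:flow}.
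\end{proof}

\section{Integral dependence on the Jacobian ideal}\label{sec:integral}

In this section, $f\in\m^3$ has an isolated critical point, so that $d>2W$. Let $\overline J$ be the ideal of polynomials that are integral over $J\Oan$. By the criteria of Lejeune-Jalabert and Teissier \cite{LJT08}, each of the following conditions is equivalent to $a\in\overline J$:
\begin{enumerate}
\item $|a|\leq C|\nabla f|$ near the origin, for some constant $C$;
\item $\ord_\varphi a\geq\ord_\varphi J$ for every nonconstant holomorphic arc $\varphi:(\C,0)\to(\C^n,0)$.
\end{enumerate}
Here $\ord_\varphi a$ is the order of $a\circ\varphi$ at $0$, and the order of an ideal is the least order of its elements.

We quote two results. The first is a consequence of Varchenko's description of the $\mu$-constant stratum \cite{Var82}, in the form given in \cite[Lemma~3.4]{Ma26a}. The second is Ma's radical theorem \cite[Theorem~3.6]{Ma26a}, restated by means of the Nullstellensatz.

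\begin{lemma}\label{lem:varchenko}
Let $g\in S_e$ with $0<e<d$. Suppose that, for all small $t$, the origin is an isolated critical point of $f+tg$ with the same Milnor number as for $f$. Then $g\in J$.
\end{lemma}

\begin{lemma}\label{lem:radical}
For an integer $r>0$, put
\[
Z_r=\{P\in\C^n: f_i(P)=0\text{ whenever }w_i>r\}.
\]
No nonzero element of $S_r$ vanishes identically on $Z_r$.
\end{lemma}

The following lemma takes the place of the stability of $J$ under a derivation.

\begin{lemma}\label{lem:gronwall}
Let $D=\sum_jh_j\partial_j$ be homogeneous of degree $-s<0$, and suppose that $D(f_i)\in\overline J$ for all $i$. Then every $h_j$ lies in $\m$, we have $D(\overline J)\subseteq\overline J$, and the flow of $D$ preserves every $Z_r$.
\end{lemma}

\begin{proof}
The derivative of $f_i(\Phi_t(x))$ with respect to $t$ is $(Df_i)(\Phi_t(x))$. For small $x$ and $t$ it is bounded by a constant multiple of $|\nabla f(\Phi_t(x))|$. Gronwall's inequality along rays in the $t$-plane gives $\varepsilon,C>0$ such that
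\begin{equation}\label{eq:gronwall}
|\nabla f(\Phi_t(x))|\leq C|\nabla f(x)|\qquad(|x|\leq\varepsilon,\ |t|\leq\varepsilon).
\end{equation}
Taking $x=0$ shows that $\Phi_t(0)$ is critical for small $t$. Hence $\Phi_t(0)=0$, and $h_j\in\m$.

Let $a\in\overline J$. After decreasing $\varepsilon$, inequality \eqref{eq:gronwall} bounds $|a(\Phi_t(x))|$ by a constant multiple of $|\nabla f(x)|$, uniformly for $|t|\leq\varepsilon$. Cauchy's estimate gives a bound of the same form for the derivative at $t=0$, which is $(Da)(x)$. Thus $Da\in\overline J$.

Finally, fix $P\in Z_r$ and $t\in\C$. As $\lambda\to0$, we have $|\nabla f(\lambda\cdot P)|=O(|\lambda|^{d-r})$. By \eqref{eq:scaling} and \eqref{eq:gronwall},
\[
|\lambda|^{d-w_i}\,|f_i(\Phi_t(P))|=|f_i(\Phi_{\lambda^st}(\lambda\cdot P))|=O(|\lambda|^{d-r}).
\]
For $w_i>r$ this forces $f_i(\Phi_t(P))=0$.
\end{proof}

\begin{theorem}\label{thm:gradient}
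Let $g$ be a nonconstant homogeneous polynomial all of whose partial derivatives lie in $\overline J$. Then $\deg g\geq d$.
\end{theorem}

\begin{proof}
The choice of a least degree and the calculation along an orbit are adapted from \cite[Proposition~2.4 and Lemma~4.3]{Ma26a}. Suppose that $g$ is a counterexample of least degree $e$, and write $g_i=\partial_ig$. For small $t$ we have $|t\nabla g|\leq\frac12|\nabla f|$ near the origin. The origin is therefore an isolated critical point of $f+tg$. The maps $\nabla f$ and $\nabla(f+tg)$ are homotopic without zeros on a small sphere, so the Milnor numbers agree. Lemma~\ref{lem:varchenko} gives $g\in J$.

Write $g=Df$, where $D=\sum_jh_j\partial_j$ is nonzero and homogeneous of degree $-s=e-d$. By \eqref{eq:commute}, $D(f_i)\in\overline J$ for all $i$, so Lemma~\ref{lem:gronwall} applies. Another use of \eqref{eq:commute} shows that all partial derivatives of $Dg$ lie in $\overline J$. Since $Dg$ belongs to $\m$ and has degree less than $e$, we obtain $Dg=0$.

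Among the indices with $h_l\ne0$, choose one of least weight, and put $r=w_l-s$. We have $r>0$ because $h_l\in\m$, and $h_j=0$ whenever $w_j\leq r$. Lemma~\ref{lem:radical} provides $P\in Z_r$ with $h_l(P)\ne0$. The orbit $\gamma(t)=\Phi_t(P)$ is nonconstant, and it lies in $Z_r$ by Lemma~\ref{lem:gronwall}. Hence \eqref{eq:commute} gives, for every $i$,
\[
\frac{d}{dt}f_i(\gamma)=g_i(\gamma)-\sum_{w_j>r}(\partial_ih_j)(\gamma)\,f_j(\gamma)=g_i(\gamma).
\]
In particular, $g_j(\gamma)=0$ when $w_j>r$. Using $Dg=0$, we get
\[
\frac{d}{dt}g_i(\gamma)=-\sum_{w_j>r}(\partial_ih_j)(\gamma)\,g_j(\gamma)=0.
\]
Every $f_i(\gamma(t))$ thus has degree at most one in $t$. But Lemma~\ref{lem:growth} gives one of degree at least $(d-W)/W>1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\fa\subseteq S$ be a nonzero ideal, and let $I$ be an ideal with the same integral closure as $\fa J$. Then every homogeneous derivation $D$ of $S$ of negative degree with $D(I)\subseteq I$ is zero.
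\end{corollary}

\begin{proof}
Let $\varphi(\tau)$ be a nonconstant arc through the origin, and put $N=\ord_\varphi J<\infty$. We claim that $\ord_\varphi D(f_i)\geq N$. Adding $\tau^{N+1}v$ to $\varphi$, with $v\in\C^n$, changes neither $N$ nor the claim. For general $v$ the new arc is not contained in the zero set of $\fa$. We may thus assume that $\ord_\varphi\fa<\infty$.

Put $\varphi_t=\Phi_t\circ\varphi$. Since $\exp(tD)$ maps $I$ onto itself, the finite number
\[
\ord_{\varphi_t}I=\ord_{\varphi_t}\fa+\ord_{\varphi_t}J
\]
does not depend on $t$. For $b\in S$, the Taylor coefficients of $b\circ\varphi_t$ in $\tau$ are polynomials in $t$. Each summand on the right therefore takes its minimum value for all but finitely many $t$. The constant sum is the sum of the two minima, so both summands are constant. Hence $f_i\circ\varphi_t$ is divisible by $\tau^N$ for all $t$. Differentiation at $t=0$ proves the claim.

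It follows that $D(f_i)\in\overline J$ for all $i$. By \eqref{eq:commute}, the partial derivatives of $Df$ lie in $\overline J$. The polynomial $Df$ belongs to $\m$ and has degree less than $d$, so it is zero by Theorem~\ref{thm:gradient}. Lemma~\ref{lem:syzygy} now gives $D=0$.
\end{proof}

\begin{remark}\label{rem:ci}
Give $x$ and $y$ the weights $1$ and $2$. Then $\m^2(x^3,y^3)=\m^5$ is preserved by $x\partial_y$, which induces a nonzero derivation of degree $-1$ on the quotient. So $J$ cannot be replaced by an arbitrary homogeneous complete intersection of finite colength in Corollary~\ref{cor:product} or in Theorem~\ref{thm:products}.
\end{remark}

\section{Hessian ideals preserved by a negative derivation}\label{sec:examples}

In this section, variables used as subscripts denote partial derivatives. Each example has a fixed degree $d$ and multiplicity $m$. For a variable $z$ of weight less than $d/(m-1)$, let $C(z)$ be the polynomial supplied by Lemma~\ref{lem:chain}. It has degree $d$, multiplicity at least $m$, and an isolated critical point. It involves $z$ and possibly some auxiliary variables of smaller weight. Different polynomials $C(z)$ always use disjoint sets of new auxiliary variables.

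Each example depends on a parameter $c$. For $c=0$ it is a sum of polynomials with isolated critical points in disjoint sets of variables. By Lemma~\ref{lem:open}, the critical point stays isolated for small $c$. We fix such a value $c\ne0$.

\begin{proposition}\label{prop:first}
For every $m\geq3$ there is a weighted homogeneous polynomial $f$ of multiplicity $m$, with an isolated critical point, such that $H_1(f)$ has a nonzero derivation of degree $-1$.
\end{proposition}

\begin{proof}
Suppose first that $m\geq4$. Put $a=3m^2$ and $d=ma$. Take a variable $y$ of weight $1$ and variables $z_j$ of weight $a+3j$ for $0\leq j\leq m-2$. Since $3j(m-1)<a$, all these weights are less than $d/(m-1)$. Write $x=z_0$ and $\eta=cy^{a-3}$. Let $F$ be the coefficient of $T^m$ in
\[
\exp\Bigl(\sum_{j=0}^{m-2}\eta^jz_jT^{j+1}\Bigr).
\]
This is an elementary Schur polynomial in the quantities $\eta^jz_j$. The monomial $\eta^jz_j$ has weighted degree $(j+1)a$ and ordinary degree at least $j+1$. Thus $F$ has degree $d$ and multiplicity $m$, and it reduces to $x^m/m!$ for $c=0$. Differentiating the generating function gives the classical heat equations for Schur polynomials and an Euler relation:
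\begin{equation}\label{eq:heat}
\partial_{z_j}F=\eta^j\partial_x^{\,j+1}F,\qquad y\partial_yF=\theta F,\qquad\text{where }\theta=(a-3)\sum_jjz_j\partial_{z_j}.
\end{equation}
Define
\[
f=F+y^d+\sum_{j=1}^{m-2}C(z_j),\qquad D=y^2\eta\,\partial_x=cy^{a-1}\partial_x.
\]
The polynomial $f$ has multiplicity $m$, and $D$ has degree $-1$. Euler's identity gives $f\in J\subseteq\Delta_1$, so $H_1(f)=S/\Delta_1$.

Put $G=f_x=F_x$. Every first derivative of $G$ is a Hessian entry of $f$, and so lies in $\Delta_1$. For any two variables $\alpha,\beta$ we have $D(f_{\alpha\beta})=y^2\eta\,G_{\alpha\beta}$. We show that this belongs to $\Delta_1$. It is zero if $\alpha$ or $\beta$ is an auxiliary variable.

By \eqref{eq:heat},
\[
\eta\,G_{z_iz_j}=\eta^{i+j+1}\partial_x^{\,i+j+3}F.
\]
The right side is zero if $i+j+3>m$. Otherwise $i+j+1\leq m-2$, and \eqref{eq:heat} identifies it with $G_{z_{i+j+1}}$. In both cases
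\begin{equation}\label{eq:zz}
\eta\,G_{z_iz_j}\in\Delta_1.
\end{equation}
The operator $\theta$ commutes with $\partial_x$ and with $y\partial_y$. Hence $yG_y=\theta G$, and
\[
yG_{yz_i}=\partial_{z_i}(\theta G),\qquad y^2G_{yy}=\theta^2G-\theta G.
\]
Both right sides are polynomial combinations of the first and second derivatives of $G$ in the variables $z_j$. By \eqref{eq:zz}, their products with $\eta$ lie in $\Delta_1$. This proves $D(\Delta_1)\subseteq\Delta_1$.

Here $W=a+3(m-2)$. Every nonzero Hessian entry has degree at least
\[
d-2W=(m-2)(a-6)>a-1.
\]
So $Dx=cy^{a-1}$ is not in $\Delta_1$, and the induced derivation of $H_1(f)$ is nonzero.

For $m=3$, take the polynomial $f$ constructed for $m=4$, of degree $192$, and a new variable $z$ of weight $64$. Then $f+z^3$ has multiplicity three and an isolated critical point. Its Hessian entries generate $\Delta_1+(z)$, so $H_1(f+z^3)$ and $H_1(f)$ are isomorphic graded algebras.
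\end{proof}

\begin{proposition}\label{prop:second}
There is a weighted homogeneous polynomial $f$ of multiplicity four, with an isolated critical point, such that $H_2(f)$ has a nonzero derivation of degree $-1$.
\end{proposition}

\begin{proof}
Let $d=400$. Give $x$ weight $100$ and $y$ weight $1$. For $\nu=1,2,3$, take variables $u_\nu,v_\nu$ of weight $126$ and $p_\nu,q_\nu,p'_\nu,q'_\nu,p''_\nu,q''_\nu$ of weight $133$. All weights are less than $d/3$. Put
\begin{align*}
B_\nu&=u_\nu v_\nu\,xy^{48}+p_\nu q_\nu\,y^{134}+p'_\nu q'_\nu\,u_\nu y^8+p''_\nu q''_\nu\,v_\nu y^8,\\
f&=x^4+y^{400}+c(B_1+B_2+B_3)+\sum_zC(z),
\end{align*}
where $z$ runs over the $24$ variables carrying an index $\nu$. Then $f$ has degree $400$ and multiplicity four. We prove that $D=y^{99}\partial_x$, which has degree $-1$, preserves $J+\Delta_2$.

Call the eight variables with index $\nu$, together with their auxiliary variables, the $\nu$-th block. A Hessian entry indexed by variables from two different blocks is zero. Moreover,
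\begin{equation}\label{eq:entries}
f_{u_\nu v_\nu}=cxy^{48},\quad f_{p_\nu q_\nu}=cy^{134},\quad f_{p'_\nu q'_\nu}=cu_\nu y^8,\quad f_{p''_\nu q''_\nu}=cv_\nu y^8.
\end{equation}
We claim that
\begin{equation}\label{eq:pivot}
xy^{48}f_{\alpha\beta}\in\Delta_2,\quad y^{134}f_{\alpha\beta}\in\Delta_2\qquad\text{unless }\alpha,\beta\in\{x,y\}.
\end{equation}
Indeed, choose a block $\nu$ containing neither $\alpha$ nor $\beta$. Let $(\sigma,\tau)$ be $(u_\nu,v_\nu)$ or $(p_\nu,q_\nu)$. One of $\alpha,\beta$ lies in another block, so the second term of the minor $f_{\sigma\tau}f_{\alpha\beta}-f_{\sigma\beta}f_{\alpha\tau}$ vanishes. This proves the claim. Applying it to the entries \eqref{eq:entries} shows that $\Delta_2$ contains
\begin{equation}\label{eq:monomials}
x^2y^{96},\quad xy^{182},\quad y^{268},\quad u_\nu xy^{56},\quad v_\nu xy^{56},\quad u_\nu y^{142},\quad v_\nu y^{142}.
\end{equation}

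Put
\[
G=f_x=4x^3+cy^{48}\sum_\nu u_\nu v_\nu .
\]
Each monomial of $D(f_\alpha)=y^{99}G_\alpha$ is divisible by $x^2y^{99}$, $u_\nu y^{146}$ or $v_\nu y^{146}$. By \eqref{eq:monomials}, $D(f_\alpha)\in\Delta_2$ for every variable $\alpha$.

Next, $D(f_{\alpha\beta})=y^{99}G_{\alpha\beta}$. This equals $24xy^{99}$ for $\alpha=\beta=x$, and it is divisible by $y^{145}$ in all other cases. When $D$ is applied to a $2\times2$ minor, $D(f_{xx})$ can only be multiplied by an entry outside the row and the column of $x$. It is therefore enough to prove
\[
y^{145}f_{\alpha\beta}\in\Delta_2\quad\text{for all }\alpha,\beta,\qquad
xy^{99}f_{\alpha\beta}\in\Delta_2\quad\text{for }\alpha\ne x,\ \beta\ne x.
\]
After \eqref{eq:pivot}, four products remain: $y^{145}f_{xx}$, $y^{145}f_{xy}$, $y^{145}f_{yy}$ and $xy^{99}f_{yy}$. We have
\[
f_{xx}=12x^2,\qquad f_{xy}\in(u_1,u_2,u_3),\qquad f_{yy}\in(y^{132},u_1,u_2,u_3,v_1,v_2,v_3).
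\]
Thus all four products lie in the ideal generated by the monomials \eqref{eq:monomials}.

It follows that $D$ induces a derivation of $H_2(f)$. Since $W=133$, the generators of $J$ have degree at least $267$, and those of $\Delta_2$ have degree at least $268$. Hence $Dx=y^{99}$ is nonzero in $H_2(f)$.
\end{proof}

\begin{proposition}\label{prop:cubic}
For every $k\geq2$ there is a weighted homogeneous polynomial $f$ of multiplicity three, with an isolated critical point, such that $H_k(f)$ has a nonzero derivation of degree $-1$.
\end{proposition}

\begin{proof}
Let $d=2k+1$. Give $y$ weight $1$, and give $p_\nu,q_\nu$ weight $k$ for $1\leq\nu\leq k+1$. Put
\[
f=y^d+\sum_{\nu=1}^{k+1}\bigl(c\,yp_\nu q_\nu+C(p_\nu)+C(q_\nu)\bigr),\qquad D=y^{k-1}\partial_{p_1}.
\]
Then $f$ has multiplicity three, and $D$ has degree $-1$. The $\nu$-th block consists of $p_\nu$, $q_\nu$ and their auxiliary variables.

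We claim that $y^{k-1}\Delta_1\subseteq\Delta_k$. Let $\alpha,\beta$ be variables, not both equal to $y$. Choose $k-1$ blocks containing neither of them. Consider the submatrix of the Hessian whose rows are indexed by the $p_\nu$ of these blocks and by $\alpha$, and whose columns are indexed by the corresponding $q_\nu$ and by $\beta$. Its upper left corner of size $k-1$ is $cy$ times the identity. If $\alpha\ne y$, its last row is zero apart from the last entry. If $\beta\ne y$, the same holds for its last column. Its determinant is therefore $(cy)^{k-1}f_{\alpha\beta}$. Taking $(\alpha,\beta)=(p_1,q_1)$ gives $y^k\in\Delta_k$. Since $y$ divides the remaining entry $f_{yy}$, the claim follows.

A derivative of $f_\alpha$ lies in $\Delta_1$. So does a derivative of a $k\times k$ minor, because $k\geq2$. By the claim, $D$ maps all these generators of $J+\Delta_k$ into $\Delta_k$. Finally, $W=k$ and $d-2W=1$, so $J+\Delta_k$ is generated in degrees at least $k$. Hence $Dp_1=y^{k-1}$ is nonzero in $H_k(f)$.
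\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
The condition $(k-1)(m-3)\geq2$ is equivalent to $k(m-3)\geq m-1$. Suppose that it holds, and let $f$ have multiplicity $m$. By Lemma~\ref{lem:weights}, every nonzero $k\times k$ minor of the Hessian has degree at least
\[
k(d-2W)>\frac{k(m-3)}{m-1}\,d\geq d.
\]
The ideal $I=J+\Delta_k$ therefore agrees with $J$ in degrees less than $d$. It contains $f$ by Euler's identity. Theorem~\ref{thm:truncated}, with $\fa=S$, and Lemma~\ref{lem:lift} give $\Der(H_k(f))_{<0}=0$. This proves (i).

If $(k-1)(m-3)<2$, then $k=1$, or $(k,m)=(2,4)$, or $k\geq2$ and $m=3$. These cases are Propositions~\ref{prop:first}, \ref{prop:second} and~\ref{prop:cubic}, respectively. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
By Lemma~\ref{lem:lift}, a homogeneous negative derivation of either quotient lifts to a derivation of $S$ of the same degree that preserves the defining ideal. For $\fa J$, the lift is zero by Corollary~\ref{cor:product}. For $(f)+\fa J$, it is zero by Theorem~\ref{thm:truncated}, which assumes only $d\geq2W$. The statements on $M_k(f)$ and $T_k(f)$ are the case $\fa=\m^k$.
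\end{proof}

\begin{remark}
The examples of Section~\ref{sec:examples} all have more than three variables, so they do not conflict with \cite{MYZ23,FYZ23}. We have not determined the least number of variables in which the conjecture fails.
\end{remark}

\appendix

\section{Weights and isolated critical points}\label{app:weights}

If $f\in S_d$ has an isolated critical point, then $J$ contains a power of $\m$ by the Nullstellensatz. The same holds for the ideals defining $H_k(f)$, $M_k(f)$ and $T_k(f)$. Truncation of power series therefore identifies their quotients of $\Oan$ with their quotients of $S$.

\begin{lemma}\label{lem:weights}
If $f\in S_d\cap\m^m$ has an isolated critical point, then $d>(m-1)W$.
\end{lemma}

\begin{proof}
Let $w_i=W$. Some $f_j$ is not identically zero on the $x_i$-axis. Hence $f$ contains a monomial $x_i^ax_j$, where $j=i$ is allowed. We have $a\geq m-1$ and $d=aW+w_j$.
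\end{proof}

\begin{lemma}\label{lem:open}
The polynomials in $S_d\cap\m^2$ with an isolated critical point form an open subset.
\end{lemma}

\begin{proof}
Every nonzero orbit of the weighted scaling meets the unit sphere. So the critical point is isolated if and only if $\nabla f$ has no zero on that sphere. This condition is open by compactness.
\end{proof}

The polynomials in the next lemma are the familiar singularities of chain type.

\begin{lemma}\label{lem:chain}
Let $m\geq3$, $w$ and $d$ be positive integers with $(m-1)w<d$. There is a weighted homogeneous polynomial $C(z)$ of degree $d$ and multiplicity at least $m$, with an isolated critical point, in a variable $z$ of weight $w$ and finitely many variables of smaller weight. It can be chosen so that $z$ divides $\partial_zC(z)$.
\end{lemma}

\begin{proof}
We use induction on $w$. If $w$ divides $d$, take $C(z)=z^{d/w}$, and note that $d/w\geq m$. Otherwise write $d=aw+w'$ with $0<w'<w$. Then $a\geq m-1\geq2$. Take a new variable $t$ of weight $w'$ and put
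\[
C(z)=z^at+C(t).
\]
Only isolatedness needs proof. At a critical point, $z^{a-1}t=0$ and $z^a+\partial_tC(t)=0$. If $z\ne0$, then $t=0$, so $\partial_tC(t)=0$ and $z^a=0$, which is absurd. Hence $z=0$. The other coordinates then form a critical point of $C(t)$, so they vanish too.
\end{proof}

\section{Derivations of negative degree}\label{app:flows}

A homogeneous derivation $D$ of $S$ of degree $-s<0$ is locally nilpotent, because $S$ has no negative degrees. The operators $\exp(tD)$ form a group of automorphisms of $S$, and they preserve every ideal that $D$ preserves. The flow $\Phi_t:\C^n\to\C^n$ is defined by $a\circ\Phi_t=\exp(tD)(a)$. Its $j$-th component is $\sum_\ell t^\ell D^\ell x_j/\ell!$, where $D^\ell x_j$ has degree $w_j-\ell s$. Consequently
\begin{equation}\label{eq:scaling}
\lambda\cdot\Phi_t(P)=\Phi_{\lambda^st}(\lambda\cdot P).
\end{equation}

\begin{lemma}\label{lem:lift}
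Let $I\subseteq S$ be a homogeneous ideal. Every homogeneous derivation $\delta$ of $S/I$ is induced by a homogeneous derivation $D$ of $S$ of the same degree with $D(I)\subseteq I$.
\end{lemma}

\begin{proof}
Choose homogeneous representatives $h_j$ of the elements $\delta(x_j+I)$, and put $D=\sum_jh_j\partial_j$. The Leibniz rule gives $Da+I=\delta(a+I)$ for all $a\in S$. In particular, $Da\in I$ for $a\in I$.
\end{proof}

\begin{lemma}\label{lem:syzygy}
Let $f\in S_d$ have an isolated critical point, with $d\geq2W$. If $\sum_ja_jf_j=0$, and each $a_j$ is homogeneous of degree less than $W$, then every $a_j$ is zero.
\end{lemma}

\begin{proof}
The $f_j$ form a homogeneous system of parameters of $S$, and hence a regular sequence in any order. Thus $a_j\in J$ for every $j$. A nonzero homogeneous element of $J$ has degree at least $d-W\geq W$.
\end{proof}

\end{document}
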